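# The finite-size error of the self-diffusion matrix of the symmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in dimension $d\ge2$, the self-diffusion matrix of a symmetric exclusion process on a torus of side $L$ differs from its infinite-volume limit by an explicit multiple of $L^{-d}$, up to $O(L^{-d-1+\varepsilon})$. This gives the exact rate in a theorem of Landim, Olla and Varadhan, and shows that Richardson extrapolation improves it.

## 1. Introduction

A tagged particle in the symmetric exclusion process on $\mathbb Z^d$, in equilibrium at density $\rho$, rescales to a Brownian motion [11]. Its covariance $D(\rho)$, the self-diffusion matrix, governs the hydrodynamics of mixtures [16]. No closed formula for $D(\rho)$ is known, so in computations it is replaced by the matrix $D_{L,K}$ of a system with $K$ untagged particles on a torus of side $L$. Landim, Olla and Varadhan [13] proved that $D_{L,K}\to D(\rho)$ when $L\to\infty$ and $K/L^d\to\rho$, and Jara [10] extended this to non-symmetric jumps. These proofs give no rate of convergence, a gap pointed out by Giunti, Gu and Mourrat [7]. We know of no later work that supplies one.

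Here we find the rate, and also the leading term of the error, for all symmetric irreducible jump rates of finite range, all $d\ge2$ and all densities in $(0,1)$. By Theorem 2.1 the leading term is $L^{-d}$ times an explicit expression in $D$, $D'$ and $D''$. Theorem 2.2 says that the exponent $d$ cannot be improved. In particular, the error is not exponentially small, contrary to a statement in the introduction of [3]. Theorem 2.3 shows that a combination of two tori, in the manner of Richardson [17], gains almost one order.

The proof compares the Green–Kubo integrands on the torus and on $\mathbb Z^d$. They agree almost up to time $L^2$, and for later times we compute both asymptotically (Theorem 4.3). To do so we differentiate the backward equation with respect to the occupation of a site $y$ and take the Fourier transform in $y$. The motion of $y$ then produces a scalar damping term. All other new terms are in divergence form and can be treated by iteration, with no smallness assumption on the density.

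Related questions are better understood. For the bulk diffusion matrix of non-gradient systems, algebraic rates with unspecified exponents are proved in [7] and [6], and relaxation to equilibrium is studied in [9]. For static random media, Gloria, Neukamm and Otto [8] bound the systematic error of periodization by $L^{-d}$ up to logarithms. Its leading term is identified for Gaussian media in [2]. In the physics of fluids, formulas for the finite-size error of self-diffusion go back to [4] and [20]. The slow decay of correlations behind our result is of the kind predicted by mode-coupling and kinetic theories [5], [19].

Two of our tools come from earlier work. Semigroup decay is deduced from Duhamel's formula for derivatives with respect to the environment in [8]. The decomposition by degree, estimates with polynomial weights in the degree, and the infinite-volume form of (3.5) are used in [18] and [12].

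We obtain one term of the expansion, and we do not claim that the exponent of the remainder is optimal. The case $d=1$ and uniformity as $\rho\to0$ or $1$ are not treated.

We end with some notation. We set $\langle t\rangle=1+t$. Primes on matrices denote derivatives in $\rho$, and symmetric matrices are ordered as quadratic forms. Scalar products $(\cdot,\cdot)$ are conjugate-linear in the first argument. The letters $C$ and $c$ stand for positive constants independent of $L$, and $L$ is always large compared with the range of the jumps.

## 2. Formulation of the main results

**Assumption 2.1.** We have $d\ge2$. The function $p:\mathbb Z^d\to[0,\infty)$ satisfies $p(0)=0$ and $p(z)=p(-z)$. Its support is finite and generates $\mathbb Z^d$.

This assumption is in force throughout. Put $\sigma=\sum_zp(z)zz^T$. Let $\Lambda=\mathbb Z^d/L\mathbb Z^d$, with $\Lambda=\mathbb Z^d$ if $L=\infty$, and set $\Lambda_*=\Lambda\setminus\{0\}$ and $n=L^d-1$. Each particle jumps by $z$ at rate $p(z)$ if the target site is empty. One particle is tagged. Let $X_t\in\mathbb Z^d$ be its total displacement and $\xi_t\in\{0,1\}^{\Lambda_*}$ the configuration seen from it.

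A *bond* is a pair $b=\{x,y\}$ with $p(b):=p(x-y)>0$. Sums over $b$ run over the bonds in $\Lambda_*$. Let $T_b$ be the operator on functions of $\xi$ that exchanges $\xi(x)$ and $\xi(y)$. For $z$ in the support of $p$ define a permutation $\pi_z$ of $\Lambda_*$ by $\pi_z(y)=y+z$ for $y\ne-z$ and $\pi_z(-z)=z$. Put
$$T_zF(\xi)=F(\xi\circ\pi_z),\qquad \nabla_z=I-T_z,\qquad c_z=1-\xi(z).$$
The generator of $\xi_t$ is $-H$, where
$$H=S+\sum_zp(z)c_z\nabla_z,\qquad S=\sum_bp(b)(I-T_b).\tag{2.1}$$
The Bernoulli product measure $\nu_\rho$ is reversible. For finite $L$, so is the uniform measure $\nu_{L,K}$ on configurations with $K$ particles in $\Lambda_*$.

We denote $\lim_{t\to\infty}t^{-1}\operatorname{Cov}(X_t)$ by $D(\rho)$ on $\mathbb Z^d$ under $\nu_\rho$, by $D_L(\rho)$ on the torus under $\nu_\rho$, and by $D_{L,K}$ under $\nu_{L,K}$. With $\varphi=\sum_zp(z)z\,c_z$, each of these matrices is given by the Green–Kubo formula
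$$(1-\rho)\sigma-2\int_0^\infty E\big[\varphi(\xi_0)\varphi(\xi_t)^T\big]\,dt,\tag{2.2}$$
where $\rho=K/n$ in the last case; see [11], [13]. The function $D$ is infinitely differentiable on $[0,1]$, see [12].

For a positive definite matrix $M$ define
$$Z(M)=\frac12\int_0^\infty\Big(\int_{\mathbb R^d}qq^Te^{-tq\cdot Mq/2}\frac{dq}{(2\pi)^d}-\sum_{q\in2\pi\mathbb Z^d}qq^Te^{-tq\cdot Mq/2}\Big)dt.\tag{2.3}$$
By Poisson's summation formula the integrand vanishes rapidly as $t\to0$, and it is $O(t^{-d/2-1})$ at infinity. The same holds for its derivatives in $M$, so $Z$ is smooth. Multiplying by $M$ and taking the trace turns the integrand into a derivative in $t$, which gives
$$\operatorname{tr}\,(MZ(M))=1.\tag{2.4}$$
Finally, set
$$W=D'-\frac{\sigma-D}{\rho},\qquad \Theta=\rho(1-\rho)\,W\,Z(\sigma+D)\,W,\qquad\tilde\Theta=\Theta-\tfrac12\rho(1-\rho)D''.$$

**Theorem 2.1.** *Let $J\subset(0,1)$ be a compact interval and let $\varepsilon>0$. There is a constant $C$, depending only on $p$, $J$ and $\varepsilon$, such that for all $\rho\in J$*
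$$|D_L(\rho)-D(\rho)-L^{-d}\Theta(\rho)|\le CL^{-d-1+\varepsilon},\tag{2.5}$$
*and for all $K$ with $\rho=K/(L^d-1)\in J$*
$$|D_{L,K}-D(\rho)-L^{-d}\tilde\Theta(\rho)|\le CL^{-d-1+\varepsilon}.\tag{2.6}$$

The proof is given in Section 4 and uses the lemmas of Section 3.

**Remark 2.1.** According to the hydrodynamic equation of [16], a tagged particle in a slowly varying density profile has drift $\frac12W\nabla\rho$. Thus $\Theta$ measures how the effect of density fluctuations on the particle changes when their wave vectors become discrete. The term with $D''$ comes from fixing the number of particles. This interpretation is not used in the proof.

**Example 2.1.** Let $p(z)=1/2$ for $|z|=1$ and $p(z)=0$ otherwise. Then $\sigma=I$, and by symmetry all the matrices above are scalar. By (2.4),
$$\tilde\Theta(\rho)=\rho(1-\rho)\left[\frac{\big(D'-(1-D)/\rho\big)^2}{d\,(1+D)}-\frac{D''}2\right],$$
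and $\Theta$ is the same expression without the term in $D''$.

**Theorem 2.2.** *(i) We have $\Theta(\rho)\ne0$ for every $\rho\in(0,1)$.*

*(ii) In Example 2.1, $\tilde\Theta\ne0$ on a nonempty open set of densities.*

*Proof.* (i) Expanding the square and using (2.2), we see that for $e\in\mathbb R^d$
$$e\cdot D_L(\rho)e=\min_fE_\rho\Big[\sum_zp(z)c_z(e\cdot z-\nabla_zf)^2+\sum_bp(b)(f-T_bf)^2\Big].$$
Let $\rho<\rho_1$ and let $\xi_1$ have law $\nu_{\rho_1}$. Obtain $\xi$ from $\xi_1$ by keeping each particle independently with probability $\rho/\rho_1$, and put $f_1(\xi_1)=E[f(\xi)\mid\xi_1]$. The map $f\mapsto f_1$ commutes with permutations of the sites, and $c_z(\xi_1)\le c_z(\xi)$. Jensen's inequality therefore gives $D_L(\rho_1)\le D_L(\rho)$, and hence $D'\le0$.

Also $D\le(1-\rho)\sigma$. Thus $W\le-\sigma$, so $W$ is invertible. Since $Z\ne0$ by (2.4), the claim follows.

(ii) By [15] we have $D(0)=1$, $D(1)=0$ and
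$$D'(0)=-\frac1{1-\gamma},\qquad D'(1)=-\frac{1-\gamma}{1+\gamma},\qquad\gamma=\int_{[-\pi,\pi]^d}\frac{\sin^2q_1}{\sum_j(1-\cos q_j)}\frac{dq}{(2\pi)^d}.$$
Replace $\sin^2q_1$ by $d^{-1}\sum_j\sin^2q_j$, which is at most $1-(d^{-1}\sum_j\cos q_j)^2$. This shows that $\gamma\le1/d$, so that
$$D'(0)/D'(1)\le(1+1/d)(1-1/d)^{-2}\le48^{1/d}.$$

Suppose that $\tilde\Theta\equiv0$, that is, $D''=2W^2/(d(1+D))$. Then $D$ is convex. Hence $D'<0$ and $(1-D)/\rho\ge|D'|$, and so $|W|\ge2|D'|$. It follows that $(\log|D'|)'\le\frac8d(\log(1+D))'$. Integration over $(0,1)$ gives $D'(0)/D'(1)\ge256^{1/d}$, a contradiction. Since $\tilde\Theta$ is continuous, (ii) follows. ∎

Let $\hat D_L(\rho)$ be the piecewise linear function equal to $D_{L,K}$ at $\rho=K/n$.

**Theorem 2.3.** *For $J$ and $\varepsilon$ as in Theorem 2.1,*
$$\sup_{\rho\in J}\Big|\frac{2^dD_{2L}(\rho)-D_L(\rho)}{2^d-1}-D(\rho)\Big|\le CL^{-d-1+\varepsilon}.$$
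*The same holds with $\hat D_L,\hat D_{2L}$ in place of $D_L,D_{2L}$.*

*Proof.* In this combination the terms of order $L^{-d}$ in (2.5) cancel. Linear interpolation of the smooth function $D+L^{-d}\tilde\Theta$ has error $O(L^{-2d})$. So (2.6), applied on a slightly larger interval, extends to $\hat D_L(\rho)$ for all $\rho\in J$, and the same cancellation occurs. ∎

## 3. Auxiliary facts

From now on $L$ is finite unless we say otherwise, $J$ has positive length, and $\rho\in J$. Put $t_L=L^2\log^2L$. We write $X\prec Y$ if for every $\varepsilon>0$
$$X\le C_\varepsilon(L^\varepsilon Y+L^{-1/\varepsilon}),$$
uniformly in $L$, in $\rho\in J$, in all frequencies, and in times from $[0,t_L]$. We use $O_\prec$ accordingly, and call $X$ *negligible* if $|X|\prec0$. Note that $\log L\prec1$ and $L^{-1}\prec\langle t\rangle^{-1/2}$.

The symbols $E$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the complex space $L^2(\nu_\rho)$. Put $\kappa=\sqrt{\rho(1-\rho)}$ and $\Psi_y=(\xi(y)-\rho)/\kappa$. The products $\Psi_A=\prod_{y\in A}\Psi_y$, $A\subset\Lambda_*$, form an orthonormal basis, and $|A|$ is the *degree* of $\Psi_A$. Define
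$$a_yF=\kappa\,(F|_{\xi(y)=1}-F|_{\xi(y)=0}),\qquad\mathcal N=\sum_ya_y^*a_y.$$
Then $a_y\Psi_A=1_{y\in A}\Psi_{A\setminus\{y\}}$ and $\mathcal N\Psi_A=|A|\Psi_A$. As a multiplication operator,
$$c_z=1-\rho-(1-2\rho)a_z^*a_z-\kappa(a_z+a_z^*).\tag{3.1}$$
The operators $T_b$ and $T_z$ are unitary and commute with $\mathcal N$. Moreover,
$$T_z^*=T_{-z},\qquad a_{\pi_zy}T_z=T_za_y,\qquad c_zT_z=T_zc_{-z}.$$

Frequencies $q,k$ range over $(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$ and are added modulo $2\pi$. We write $\operatorname{Av}_q$ for $L^{-d}\sum_q$. Let
$$A_q=\sum_{y\in\Lambda_*}e^{iq\cdot y}a_y,\qquad\omega(q)=\sum_zp(z)(1-\cos q\cdot z),$$
so that $c|q|^2\le\omega(q)\le C|q|^2$. By Parseval's identity, $\operatorname{Av}_q\|A_qF\|^2=(F,\mathcal NF)$, while $\operatorname{Av}_q|EA_qF|^2$ is the squared norm of the part of $F$ of degree one. Therefore
$$\operatorname{Av}_q|EA_qF|^2\le\|F-EF\|^2\le\operatorname{Av}_q\|A_qF\|^2.\tag{3.2}$$
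For a function $f$ that does not depend on $\rho$,
$$\partial_\rho^jEf=\kappa^{-j}EA_0^jf.\tag{3.3}$$

Finally, put $\nabla_z^k=I-e^{ik\cdot z}T_z$, so that $(\nabla^k_z)^*=\nabla^k_{-z}$, and
$$H_k=S+\sum_zp(z)c_z\nabla^k_z=S+\frac12\sum_zp(z)\nabla^k_{-z}c_z\nabla_z^k.\tag{3.4}$$
Thus $H_0=H$, and $H_k$ is self-adjoint with $H_k\ge S$.

**Lemma 3.1.** *We have $S\le C\mathcal N$, and for all $F$*
$$\|\nabla_z^kF\|^2\le C(F,(\mathcal NS+|k|^2)F),\tag{3.5}$$
$$\|a_yF\|^2\le C\log L\,(F,SF)+CL^{-d}(F,\mathcal NF),\tag{3.6}$$
$$\sum_{b=\{x,y\}}\|a_xa_yF\|^2\le C\log L\,(F,\mathcal NSF)+CL^{-d}\|\mathcal NF\|^2.\tag{3.7}$$
*If $F$ has mean zero under every $\nu_{L,K}$, then $(F,SF)\ge cL^{-2}\|F\|^2$.*

*Proof.* We have $(F,SF)=\frac12\sum_bp(b)\|(I-T_b)F\|^2$ and $\|(I-T_{\{x,y\}})F\|\le2\|a_xF\|+2\|a_yF\|$. This gives the first assertion.

We need a geometric fact. Two linearly independent jumps span a copy of the square lattice through every site of $\mathbb Z^d$, and deleting two vertices does not disconnect a square lattice. So after one or two sites are deleted, every remaining site lies in an infinite component, and this component is unique because $d\ge2$. By translation invariance, remaining sites at bounded distance are joined by paths of bounded length. The same is then true in $\Lambda$.

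For a scalar function $h$ on $\Lambda$, let $\mathcal E(h)$ be the sum of $|h(x)-h(y)|^2$ over bonds. Fourier expansion gives
$$\max|h|^2\le C\log L\,\mathcal E(h)+CL^{-d}\sum|h|^2,\qquad\min_\alpha\sum|h-\alpha|^2\le CL^2\mathcal E(h).\tag{3.8}$$
These inequalities persist when one or two sites are deleted. Indeed, we can extend $h$ to each deleted site by its value at a remaining neighbour and use the paths just found.

The symmetric exclusion process on a finite connected weighted graph has the same spectral gap as the random walk [1]. So the second inequality in (3.8) proves the last assertion of the lemma.

For $b=\{y,y'\}$ we have $a_y(I-T_b)=a_y-T_ba_{y'}$. Hence
$$\big|\,\|a_yF\|-\|a_{y'}F\|\,\big|\le\|(I-T_b)F\|.$$
Now (3.6) is (3.8) for $h(y)=\|a_yF\|$ on $\Lambda_*$. To get (3.7), apply (3.8) to $h(y)=\|a_ya_xF\|$ on $\Lambda\setminus\{0,x\}$, note that $a_x$ commutes with $T_b$ when $x\notin b$, and sum over $x$.

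It suffices to prove (3.5) for $k=0$ and $F=\sum_{|A|=j}f(A)\Psi_A$. In this case $\|\nabla_zF\|^2=\sum_A|f(\pi_zA)-f(A)|^2$. Consider a cycle of $\pi_z$ of length $m$. Choose one of its sites, called the cut, and enumerate the cycle as $y_1,\dots,y_m$ with $y_m$ the cut. The action of the cycle on $A$ is obtained by the successive transpositions
$$\{y_{m-1},y_m\},\ \{y_{m-2},y_{m-1}\},\ \dots,\ \{y_1,y_2\}.$$
They carry the content of $y_m$ back to $y_1$. A step changes the set only if it exchanges a site in the set with a site outside it.

Divide the sites of the cycle into those in $A$ and those not in $A$, and choose the cut uniformly in the larger class. Each cut then has probability at most $2/m$, and the number of effective steps is at most the number of points of $A$ on the cycle. Treat the cycles in a fixed order. By the Cauchy–Schwarz inequality,
$$|f(\pi_zA)-f(A)|^2\le j\sum_{\text{cycles}}\frac2m\sum_{\text{cuts}}\ \sum_{\text{steps}}|\text{increment of }f|^2,$$
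where now all cuts are included. For a given cycle, cut and step, the set reached before that step is a bijective function of $A$. Summing over $A$ gives
$$\|\nabla_zF\|^2\le2j\sum_y\|(I-T_{\{y,\pi_zy\}})F\|^2.$$
All pairs $\{y,\pi_zy\}$ are bonds, except possibly $\{-z,z\}$. The transposition of this pair is a product of boundedly many $T_b$. This proves (3.5). ∎

For $\mu\ge0$ introduce the mutually dual norms
$$\|F\|^2_{\pm,\mu}=(F,(S+\mu+L^{-2})^{\pm1}F),$$
and omit $\mu$ when it is zero.

A family of functions $F$, indexed by $L$ and other parameters, is *tame* if $\|\mathcal N^mF\|\le C_mL^C$ for all $m\ge0$, with $C$ independent of $m$. Tameness is preserved by operators of polynomially bounded norm that raise the degree by a bounded amount, and by integration over $[0,t_L]$.

If $F$ is tame, its part of degree larger than $L^\varepsilon$ is negligible. So for tame $F$ and $c|k|^2\le\mu\le C$, Lemma 3.1 and duality give
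$$\|F\|_{+,\mu}\prec\|F\|\prec\|F\|_{-,\mu},\qquad\|\nabla^k_zF\|\prec\|F\|_{+,\mu},\qquad\|\nabla^k_zF\|_{-,\mu}\prec\|F\|,\tag{3.9}$$
$$\|a_yF\|\prec\|F\|_+,\qquad\sum_{b=\{x,y\}}\|a_xa_yF\|^2\prec\|F\|_+^2.\tag{3.10}$$
In (3.10) we used $L^{-d}\le L^{-2}$.

**Lemma 3.2.** *Let $\mu=\omega(q)+\omega(k)$ and $G=H_{q+k}+\mu$, and let $F$ be tame. Then $e^{-tG}F$ is tame, uniformly in $t\ge0$. For $t\le t_L$,*
$$\|e^{-tG}F\|_{+,\mu}\prec\frac{e^{-\mu t/2}}{\langle t\rangle^{1/2}}\|F\|,\qquad\|e^{-tG}F\|\prec\frac{e^{-\mu t/2}}{\langle t\rangle^{1/2}}\|F\|_{-,\mu},\qquad\|e^{-tG}F\|_{+,\mu}\prec\frac{e^{-\mu t/2}}{\langle t\rangle}\|F\|_{-,\mu}.$$

*Proof.* Let $w=(\mathcal N+\ell)^m$ with $m,\ell\ge1$. For every $U$,
$$\operatorname{Re}(w^2U,GU)=(wU,GwU)+\tfrac12(U,[w,[w,G]]U).$$
In the last expression in (3.4), only $c_z$ fails to commute with $w$. By (3.1),
$$|(g,[w,[w,c_z]]g)|\le C_m\|(\mathcal N+\ell)^{m-1}g\|^2,$$
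with $C_m$ independent of $\ell$. Take $g=\nabla_z^{q+k}U$ and use (3.5) together with $|q+k|^2\le C\mu$. We obtain
$$\operatorname{Re}(w^2U,GU)\ge(1-C_m/\ell)\,(wU,(S+\mu)wU).$$
This is nonnegative for $\ell$ large, depending on $m$. Hence $\|we^{-tG}F\|\le\|wF\|$, which proves tameness.

Since $G\ge S+\mu$, the spectral theorem gives, for every $U$,
$$\|e^{-tG}U\|_{+,\mu}^2\le e^{-\mu t}(t^{-1}+L^{-2})\|U\|^2.$$
For $t\ge1$ this yields the first estimate, and by duality the second. For $t\le1$ both follow from (3.9). The third estimate is the composition of the first two. ∎

The next lemma is the basis of the argument. Put $B_z=[a_z,c_z]$.

**Lemma 3.3.** *We have*
$$A_qH_k=(H_{k+q}+\omega(q))A_q+O^k_q+P_q,\tag{3.11}$$
*where*
$$O^k_q=\sum_zp(z)\Big[(e^{iq\cdot z}-1)\big(\tfrac12B_z\nabla_z^k-a_z-e^{ik\cdot z}c_zT_za_{-z}\big)+\tfrac12\nabla_{-z}^{k+q}B_z\nabla_z^k\Big],$$
$$P_q=2\sum_{b=\{x,y\}}p(b)(e^{iq\cdot x}-e^{iq\cdot y})(\Psi_x-\Psi_y)a_xa_y.$$
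*For tame $F$ and $\mu=\omega(k)+\omega(q)$,*
$$\|O_q^kF\|_{-,\mu}\prec\|F\|_{+,\omega(k)},\qquad\|P_qF\|_-\prec|q|\,\|F\|_+,\tag{3.12}$$
$$\|A_kO^0_qF\|_{-,\mu}\prec\|A_kF\|_{+,\omega(k)}+\|F\|_+.\tag{3.13}$$

*Proof.* For $b=\{x,y\}$ one checks on the basis $\Psi_A$ that
$$A_q(I-T_b)=(I-T_b)A_q+(e^{iq\cdot x}-e^{iq\cdot y})T_b(a_x-a_y),$$
$$T_b(a_x-a_y)=a_x-a_y+2(\Psi_x-\Psi_y)a_xa_y.$$
With the convention $a_0=0$, the sum of $p(b)(e^{iq\cdot x}-e^{iq\cdot y})(a_x-a_y)$ over all bonds of $\Lambda$ equals $\omega(q)A_q$. Removing the bonds at the origin, we get
$$A_qS=(S+\omega(q))A_q-\sum_zp(z)(e^{iq\cdot z}-1)a_z+P_q.$$

Next, $A_qT_z=e^{iq\cdot z}T_zA_q+(e^{iq\cdot z}-1)T_za_{-z}$. Hence
$$A_q\nabla^k_z=\nabla_z^{k+q}A_q-e^{ik\cdot z}(e^{iq\cdot z}-1)T_za_{-z}.\tag{3.14}$$
Also $[A_q,c_z]=e^{iq\cdot z}B_z$ and $B_{-z}\nabla^k_{-z}=-e^{-ik\cdot z}T_{-z}B_z\nabla_z^k$. Pairing $z$ with $-z$ therefore gives
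$$\sum_zp(z)e^{iq\cdot z}B_z\nabla^k_z=\frac12\sum_zp(z)\big(e^{iq\cdot z}-1+\nabla_{-z}^{k+q}\big)B_z\nabla_z^k.$$
These identities together prove (3.11).

By definition,
$$O_q^kF=\sum_zp(z)\big[(e^{iq\cdot z}-1)g_z+\nabla_{-z}^{k+q}h_z\big],$$
where $h_z=\frac12B_z\nabla_z^kF$ and $g_z=h_z-a_zF-e^{ik\cdot z}c_zT_za_{-z}F$. By (3.9) and (3.10), $\|g_z\|+\|h_z\|\prec\|F\|_{+,\omega(k)}$. The first bound in (3.12) now follows from (3.9) and the inequality
$$(|q|+|k|)\,\|g\|_{-,\mu}\le C\|g\|.\tag{3.15}$$

The function $(\Psi_x-\Psi_y)a_xa_yF$ changes sign under $T_b$ and has norm $\sqrt2\|a_xa_yF\|$. So for every $U$,
$$|(U,P_qF)|\le C|q|\sum_b\|(I-T_b)U\|\,\|a_xa_yF\|.$$
With (3.10) this gives the second bound in (3.12).

To prove (3.13), take the functions $g_z,h_z$ belonging to $O_q^0F$. The operator $A_k$ commutes with each $a_y$. It commutes with $c_z$, $B_z$ and $T_z$ up to a unimodular factor and a bounded operator. Using also (3.14), we get
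$$\|A_kg_z\|+\|A_kh_z\|\le C\Big(\|\nabla^k_zA_kF\|+\|\nabla_zF\|+\sum_{y=\pm z}\big(\|a_yA_kF\|+\|a_yF\|\big)\Big)\prec\|A_kF\|_{+,\omega(k)}+\|F\|_+.$$
By (3.14) again, $A_k\nabla^q_{-z}h_z$ differs from $\nabla_{-z}^{q+k}A_kh_z$ by a function of norm at most $C|k|\|h_z\|$. We conclude by (3.9) and (3.15). ∎

Fix a unit vector $e\in\mathbb R^d$. Put $\varphi_e=e\cdot\varphi$ and, for $L\le\infty$,
$$\Phi_L(t)=E[\varphi_e(\xi_0)\varphi_e(\xi_t)].$$

**Lemma 3.4.** *For each $\delta\in(0,1)$, the difference $\Phi_L(t)-\Phi_\infty(t)$ is negligible, uniformly in $t\le L^{2-\delta}$.*

*Proof.* We construct both systems in a fixed frame by stirring. Each bond has a Poisson clock of rate $p(b)$. When it rings, the occupation numbers at its ends are exchanged, and the tag moves only if the other end was empty. Use the same clocks and the same initial data in the cube $[-L/3,L/3]^d$.

Each stirring trajectory is a symmetric random walk. Hence, outside an event of probability at most $CL^de^{-cL^\delta}$, no trajectory on the torus moves farther than $L/20$ by time $t$. In that case the trajectories starting in $[-L/4,L/4]^d$ are the same in both systems, and at each time they cover $[-L/6,L/6]^d$. So the configurations agree in this last cube up to time $t$. The two tagged particles, and the values of $\varphi$, then agree as long as $|X_s|\le L/7$.

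To bound $X_s$ on the torus we use the forward–backward decomposition [14]. The process $M_s=X_s-\int_0^s\varphi(\xi_r)\,dr$ is a martingale with bounded jumps and bounded jump rate. By reversibility, the reversed process $(\xi_{t-s},X_{t-s}-X_t)$ gives a martingale $\hat M_s$ with the same law, and
$$2X_s=M_s-\hat M_t+\hat M_{t-s}.$$
The exponential martingale inequality yields $P(\sup_{s\le t}|X_s|>L/7)\le Ce^{-cL^\delta}$. Since $\varphi$ is bounded, the lemma follows. ∎

**Lemma 3.5.** *Let $\rho=K/n\in J$ and let $E_K$ denote expectation under $\nu_{L,K}$. For every function $f$ of $\xi$,*
$$\Big|E_Kf-Ef+\frac{\kappa^2}{2(n-1)}\partial_\rho^2Ef\Big|\le Cn^{-2}\sum_{j=3}^5|\partial^j_\rho Ef|+Cn^{-5/2}\|A_0^6f\|.$$

*Proof.* Averaging $f$ over all permutations of the sites changes none of the expectations and does not increase $\|A_0^6f\|$. So we may assume that $f$ is a linear combination of the functions $U_j=\sum_{|A|=j}\Psi_A$. For $1\le j\le n$,
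$$A_0U_j=(n-j+1)U_{j-1},\qquad\|A_0U_j\|^2=j(n-j+1)\|U_j\|^2\ge n\|U_j\|^2.$$
Hence the part $\bar f$ of $f$ of degree at least six satisfies $\|\bar f\|\le n^{-3}\|A_0^6f\|$. Under $\nu_\rho$ the most likely number of particles is $K$, so $|E_K\bar f|\le(n+1)^{1/2}\|\bar f\|$.

The part of degree $j$ has $E_K$-expectation $\theta_j\partial_\rho^jEf/j!$, where $\theta_j=E_K\prod_{y\in A}(\xi(y)-\rho)$ for $|A|=j$. Under $\nu_{L,K}$ we have $\sum_y(\xi(y)-\rho)=0$. Multiplying this by $\prod_{y\in A}(\xi(y)-\rho)$ and taking expectations gives
$$(n-j)\theta_{j+1}+j(1-2\rho)\theta_j+j\kappa^2\theta_{j-1}=0.$$
Thus $\theta_0=1$, $\theta_1=0$ and $\theta_2=-\kappa^2/(n-1)$, while $\theta_3,\theta_4,\theta_5$ are $O(n^{-2})$. ∎

## 4. Proof of Theorem 2.1

Let $u(t)=e^{-tH}\varphi_e$, so that $\Phi_L(t)=\|u(t/2)\|^2$. The functions $\varphi_e$ and $u(t)$ have mean zero under every $\nu_{L,K}$. By Lemma 3.1,
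$$\|u(t)\|\le Ce^{-ct/L^2}.\tag{4.1}$$
Consequently, times larger than $t_L$ contribute negligibly to all integrals involving $u$ below.

Define
$$\chi=\int_0^\infty e^{-tH}\varphi\,dt,\qquad\chi_e=e\cdot\chi,\qquad Q=E[\varphi\chi^T].$$
As functions of $\xi$, $u(t)$ and $\chi$ do not depend on $\rho$. They are tame by Lemma 3.2 and (4.1). Moreover,
$$H\chi=\varphi,\qquad E\chi=0,\qquad D_L=(1-\rho)\sigma-2Q.\tag{4.2}$$
Put $\beta=d/4+1/2$, and note that $\beta\ge1$.

**Lemma 4.1.** *For $t\le t_L$, all $q$, and fixed $j\ge0$ and $\delta>0$,*
$$\|u(t)\|\prec\langle t\rangle^{-\beta},\qquad\|u(t)\|_+\prec\langle t\rangle^{-\beta-1/2},\tag{4.3}$$
$$\|A_qu(t)\|\prec\langle t\rangle^{-1/2},\qquad\|A_qu(t)-EA_qu(t)\|\prec\langle t\rangle^{-1},\tag{4.4}$$
$$\operatorname{Av}_q1_{|q|\sqrt t>L^\delta}\|A_qu(t)\|^2\prec\langle t\rangle^{-2\beta-1},\tag{4.5}$$
$$\|A_0^ju(t)\|_+\prec\langle t\rangle^{-1}.\tag{4.6}$$

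*Proof.* We repeatedly use two elementary bounds. For $t\le t_L$, and $\alpha,\gamma\ge0$ with $\max(\alpha,\gamma)\ge1$,
$$\operatorname{Av}_qe^{-c\omega(q)t}\prec\langle t\rangle^{-d/2},\qquad\int_0^t\langle t-s\rangle^{-\alpha}\langle s\rangle^{-\gamma}ds\prec\langle t\rangle^{-\min(\alpha,\gamma)}.$$

Let $G_q=H_q+\omega(q)$. By (3.11), $A_qu=Y_q+\tilde Y_q$, where
$$Y_q(t)=e^{-tG_q}A_q\varphi_e-\int_0^te^{-(t-s)G_q}O_q^0u(s)\,ds,\qquad\tilde Y_q(t)=-\int_0^te^{-(t-s)G_q}P_qu(s)\,ds.$$
Both functions are tame. The initial value is the constant
$$A_q\varphi_e=-\kappa\sum_zp(z)(e\cdot z)e^{iq\cdot z}=-i\kappa\,q\cdot\sigma e+O(|q|^3),\tag{4.7}$$
so $\|A_q\varphi_e\|_{-,\omega(q)}\le C$. Set
$$I_\alpha(t,q)=\frac{e^{-\omega(q)t/4}}{\langle t\rangle^\alpha}+\int_0^t\frac{e^{-\omega(q)(t-s)/4}}{\langle t-s\rangle^\alpha}\|u(s)\|_+\,ds.$$
Lemma 3.2, (3.12) and the inequality $|q|e^{-\omega(q)r/4}\le C\langle r\rangle^{-1/2}$ give
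$$\|A_qu\|\prec I_{1/2},\qquad\|Y_q\|_{+,\omega(q)}+\|A_qu\|_{+,\omega(q)}+\|\tilde Y_q\|\prec I_1.\tag{4.8}$$

By (3.2) and Minkowski's inequality, the first bound in (4.8) implies
$$\|u(t)\|\prec\langle t\rangle^{-\beta}+\int_0^t\langle t-s\rangle^{-\beta}\|u(s)\|_+\,ds.$$
By Lemma 3.2, $\|u(s)\|_+\prec\langle s\rangle^{-1/2}\|u(s/2)\|$. So a bound $\|u(t)\|\prec\langle t\rangle^{-\gamma}$ implies the same bound with $\min(\beta,\gamma+1/2)$ in place of $\gamma$. Starting from $\gamma=0$, we reach (4.3) in finitely many steps.

It follows that $I_{1/2}\prec\langle t\rangle^{-1/2}$ and $I_1\prec\langle t\rangle^{-1}$. In particular, the first bound in (4.4) holds.

If $|q|\sqrt t>L^\delta$, then everything in $I_{1/2}$ except the integral over $s\ge t/2$ is negligible. The square root of the left side of (4.5) is therefore
$$\prec\int_{t/2}^t\langle t-s\rangle^{-\beta}\langle s\rangle^{-\beta-1/2}ds\prec\langle t\rangle^{-\beta-1/2}.$$

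For the second bound in (4.4) we use (3.11) once more. With $\mu=\omega(q)+\omega(k)$, the function $U=A_kY_q$ satisfies
$$\partial_tU+(H_{q+k}+\mu)U=-(O_k^q+P_k)Y_q-A_kO_q^0u,\qquad U(0)=0.$$
By (3.12), (3.13) and (4.8), the norm $\|\cdot\|_{-,\mu}$ of the right side at time $s$ is $\prec\langle s\rangle^{-1}$, uniformly in $q$ and $k$. Hence, by (3.2) and Lemma 3.2,
$$\|Y_q-EY_q\|\le\big(\operatorname{Av}_k\|A_kY_q\|^2\big)^{1/2}\prec\int_0^t\langle t-s\rangle^{-\beta}\langle s\rangle^{-1}ds\prec\langle t\rangle^{-1}.$$
Since also $\|\tilde Y_q\|\prec\langle t\rangle^{-1}$, (4.4) is proved.

Finally, $A_0$ commutes with $S$ and with $\nabla_z$. By (3.4), for $l\ge1$ the $l$-fold commutator $H^{(l)}=[A_0,\dots[A_0,H]\dots]$ has the form $\sum_z\nabla_{-z}B_{z,l}\nabla_z$ with bounded operators $B_{z,l}$. So $\|H^{(l)}F\|_-\prec\|F\|_+$ for tame $F$. For $j\ge1$ we have $A_0^j\varphi_e=0$ and
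$$(\partial_t+H)A_0^ju=-\sum_{l=1}^j\binom jlH^{(l)}A_0^{j-l}u.$$
Now (4.6) follows from (4.3) and the third estimate of Lemma 3.2, by induction on $j$. ∎

Integrating (4.3) and (4.6), and using $\|F\|\le L\|F\|_+$, we get
$$\|\chi\|+\|\chi\|_+\prec1,\qquad\|A_0^j\chi\|\prec L,\qquad\|A_0^j(\varphi_e\chi_e)\|\prec L.\tag{4.9}$$
The last bound holds because multiplication by $\varphi_e$ has bounded iterated commutators with $A_0$.

**Lemma 4.2.** *For each $j\ge0$ we have $|\partial_\rho^j(D_L-D)|\prec L^{-d}$.*

*Proof.* By (4.3), $\Phi_L(t)\prec\langle t\rangle^{-d/2-1}$. Applying this and Lemma 3.4 on the torus of side $\lfloor t\rfloor$ gives $\Phi_\infty(t)\le C_\varepsilon t^{-d/2-1+\varepsilon}$ for large $t$. Split the integral in (2.2) at $L^{2-\delta}$ and use Lemma 3.4 on the first part. We obtain $|D_L-D|\prec L^{-d+\delta d/2}$. Since $\delta$ is arbitrary, the case $j=0$ follows.

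By (3.3) and (4.9), $|\partial_\rho^mD_L|\prec L$ for every $m$. Apply to $g=D_L-D_{2L}$ the interpolation inequality on $J$,
$$\|g^{(j)}\|_\infty\le C\|g\|_\infty+C\|g\|_\infty^{1-j/m}\|g^{(m)}\|_\infty^{j/m}.$$
As $m$ may be arbitrarily large, $\|g^{(j)}\|_\infty\prec L^{-d}$. Summation over the sides $L,2L,4L,\dots$ finishes the proof. ∎

Put $M=\sigma+D$ and
$$\Gamma_L(t)=\frac{\kappa^2}{4L^d}\sum_{q\in(2\pi/L)\mathbb Z^d}(q\cdot We)^2e^{-tq\cdot Mq/2}.$$
Define $\Gamma_\infty$ in the same way, with $(2\pi)^{-d}\int_{\mathbb R^d}dq$ in place of $L^{-d}\sum_q$.

**Theorem 4.3.** *For $L\le t\le t_L$ we have $|\Phi_L(t)-\Gamma_L(t)|\prec t^{-(d+3)/2}$.*

*Proof.* Let $L/2\le t\le t_L$ and $\tau=t^{-1/2}$. It suffices to show that
$$\|u(t)\|^2=\Gamma_L(2t)+O_\prec(\tau^{d+3}).\tag{4.10}$$
Fix $\delta\in(0,1/4)$. Within this proof we let $\prec$ also absorb factors $L^{C\delta}$, with $C$ depending only on $d$. This is harmless, because $\delta$ is arbitrary. Consider first a frequency with $|q|\le L^\delta\tau$, so that $|q|+L^{-1}\prec\tau$.

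*An approximate eigenfunction.* Let
$$V=1+iq\cdot\chi,\qquad\lambda=\tfrac12q\cdot(\sigma+D_L)q.$$
By (4.9), $\|V\|_{+,\omega(q)}\prec\tau$. Since $HV=iq\cdot\varphi$ and $H_q-H=\sum_zp(z)(1-e^{iq\cdot z})c_zT_z$, we have, in $L^2(\nu_\rho)$,
$$H_qV=\sum_zp(z)c_z\big[\tfrac12(q\cdot z)^2+(q\cdot z)(q\cdot T_z\chi)\big]+O_\prec(\tau^3).$$
As $E[c_zT_z\chi]=E[c_{-z}\chi]$, the sum has expectation $\frac12(1-\rho)q\cdot\sigma q-q\cdot Qq=\frac12q\cdot D_Lq$. Hence the residual $r=G_qV-\lambda V$ satisfies
$$\|r\|\prec\tau^2,\qquad|Er|\prec\tau^3.$$

*Evolution of one mode.* Put $R_q=O_q^0+P_q$ and $m(s)=(V,A_qu(s))$. By (3.11),
$$\frac{dm}{ds}=-\lambda m-(r,A_qu(s))-(V,R_qu(s)).$$
By (4.4), $|(r,A_qu(s))|\prec\tau^3\langle s\rangle^{-1/2}+\tau^2\langle s\rangle^{-1}$, and the integral of this over $[0,t]$ is $O_\prec(\tau^2)$. By (3.12) and (4.3), $|(V,R_qu(s))|\prec\tau\langle s\rangle^{-3/2}$ for $s\le t_L$.

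In Duhamel's formula for $m$, consider the integral containing $R_q$. Replace $e^{-\lambda(t-s)}$ by $e^{-\lambda t}$, from which it differs by at most $\lambda s$, and then extend the integral to infinity. The resulting error is $O_\prec(\tau\lambda t^{1/2}+\tau t^{-1/2})=O_\prec(\tau^2)$. Therefore
$$m(t)=e^{-\lambda t}\big[m(0)-(V,R_q\chi_e)\big]+O_\prec(\tau^2).\tag{4.11}$$

*The amplitude.* We have
$$(V,R_q\chi_e)=E[R_q\chi_e]-iq\cdot E[\chi R_q\chi_e].\tag{4.12}$$
Let $f(z)=E[a_z\chi_e]$. Since $\varphi=-\kappa\sum_zp(z)z\Psi_z$,
$$\sum_zp(z)zf(z)=-\sum_zp(z)zf(-z)=-\kappa^{-1}Qe.$$
By (3.1), $E[B_zg]=-\kappa Eg-(1-2\rho)E[a_zg]$ for every $g$. Also $E[P_q\chi_e]=0$. Expanding $O_q^0$ in $q$, we find that, up to $O_\prec(\tau^2)$,
$$\begin{aligned}E[R_q\chi_e]&=iq\cdot\sum_zp(z)z\,E\big[B_z\nabla_z\chi_e-a_z\chi_e-c_zT_za_{-z}\chi_e\big]\\&=-iq\cdot\sum_zp(z)z\,\big[(1-2\rho)(f(z)-f(-z))+f(z)+(1-\rho)f(-z)\big]\\&=i(2-3\rho)\kappa^{-1}\,q\cdot Qe.\end{aligned}$$

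We turn to the second term in (4.12). The operator $O_q^0-O_0^0$ has norm at most $C|q|$, and $|E[\chi P_q\chi_e]|\prec\tau$ by (3.12). Furthermore, $O_0^0=A_0H-HA_0$ and $A_0\varphi_e=0$. Hence
$$E[\chi R_q\chi_e]=-E[\varphi A_0\chi_e]+O_\prec(\tau).$$
The right side can be expressed through $Q'$, because by (3.3)
$$\kappa Q'e=E[A_0(\varphi\chi_e)]=E[\varphi A_0\chi_e]+\sum_zp(z)zE[B_z\chi_e]=E[\varphi A_0\chi_e]+(1-2\rho)\kappa^{-1}Qe.$$
Substituting in (4.12) and using $(1-\rho)/\kappa=\kappa/\rho$, we obtain
$$(V,R_q\chi_e)=i\kappa\,q\cdot(Q/\rho+Q')e+O_\prec(\tau^2).$$

The value $m(0)$ is given by (4.7), and (4.2) yields
$$\sigma+Q/\rho+Q'=-\tfrac12\big(D_L'-(\sigma-D_L)/\rho\big).$$
By Lemma 4.2 we may replace $D_L$ by $D$, here and in $\lambda$, within the error in (4.11). By (4.4) and $E\chi=0$, we have $m(t)-EA_qu(t)=O_\prec(\tau^3)$. Thus
$$EA_qu(t)=\frac{i\kappa}2(q\cdot We)\,e^{-tq\cdot Mq/2}+O_\prec(\tau^2).$$

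*Summation over frequencies.* In view of (4.4), both $|EA_qu(t)|^2$ and $\|A_qu(t)\|^2$ equal
$$\tfrac14\kappa^2(q\cdot We)^2e^{-tq\cdot Mq}+O_\prec(\tau^3).$$
The proportion of frequencies with $|q|\le L^\delta\tau$ is $O_\prec(\tau^d)$. By (4.5), the other frequencies contribute $O_\prec(\tau^{d+4})$ to the two averages in (3.2). Their contribution to $\Gamma_L(2t)$ is negligible, since $M\ge\sigma>0$. So both outer members of (3.2), with $F=u(t)$, equal $\Gamma_L(2t)+O_\prec(\tau^{d+3})$. This proves (4.10). ∎

*Proof of Theorem 2.1.* Fix $\delta\in(0,1)$. By Poisson's summation formula,
$$|\Gamma_L(t)-\Gamma_\infty(t)|\le Ct^{-d/2-1}\sum_{x\in L\mathbb Z^d\setminus\{0\}}e^{-c|x|^2/t}.$$
This is negligible for $0<t\le L^{2-\delta}$. Apply this fact, Lemma 3.4 and Theorem 4.3 on the torus of side $\lfloor t\rfloor$. For large $t$ we get
$$|\Phi_\infty(t)-\Gamma_\infty(t)|\le C_\varepsilon t^{-(d+3)/2+\varepsilon}.$$

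Now consider the function $(\Phi_L-\Phi_\infty)-(\Gamma_L-\Gamma_\infty)$. On $(0,L^{2-\delta}]$ both differences are negligible. For larger $t$, we write it as $(\Phi_L-\Gamma_L)-(\Phi_\infty-\Gamma_\infty)$ and use Theorem 4.3 and the last display. The integrals of $\Phi_L$ and $\Gamma_L$ over $t\ge t_L$ are negligible. Hence the integral of this function over $(0,\infty)$ is $O_\prec(L^{-(2-\delta)(d+1)/2})$. Since $\delta$ is arbitrary, (2.2) gives
$$e\cdot(D_L-D)e=2\int_0^\infty(\Gamma_\infty-\Gamma_L)\,dt+O_\prec(L^{-d-1}).$$
After the substitutions $q\to q/L$ and $t\to L^2t$, comparison with (2.3) shows that the first term on the right equals
$$\kappa^2L^{-d}\,We\cdot Z(M)We=L^{-d}\,e\cdot\Theta e.$$
The matrices are symmetric and $e$ is arbitrary, so (2.5) is proved.

Finally, let $\rho=K/n\in J$. By (2.2),
$$e\cdot D_{L,K}e=(1-\rho)\,e\cdot\sigma e-2E_K[\varphi_e\chi_e].$$
Apply Lemma 3.5 to $\varphi_e\chi_e$. The derivatives of its expectation are bounded by Lemma 4.2. By (4.9), the last term in Lemma 3.5 is $O_\prec(n^{-5/2}L)$, which is $O_\prec(L^{-2d})$ because $d\ge2$. Using Lemma 4.2 once more, we obtain
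$$D_{L,K}=D_L(\rho)-\frac{\kappa^2}{2(n-1)}D_L''(\rho)+O_\prec(L^{-2d})=D_L(\rho)-\frac{\kappa^2}{2L^d}D''(\rho)+O_\prec(L^{-2d}).$$
Together with (2.5), this gives (2.6). ∎
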